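\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rtheta}{\theta^{(r)}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\textsc{Bounding the Effect of Persuasion with an Unobserved Treatment: How Many Votes Do TV Debates Change?}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract.}
Leading evidence that TV debates sway few voters rests on vote choice consistency, the agreement between a stated intention and the eventual vote. We bound the effect on the vote itself. The treatment, each voter's reading of the debate, is unobserved, may be endogenous, and can work in either direction. Under monotonicity assumptions and a limit on how predictable the debate is, we derive the sharp bound from two cross-sections, for any survey question that brackets the probability of a vote. The bound solves a shortest-path problem built from two Lorenz curves. Published consistency rates, which cap the effect on consistency at 0.7 percentage points, allow 20 percent of votes to be changed. Probabilistic polls restore identifying power, subject to a square-root law, and the optimal rate of inference is $n^{-1/4}$.

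\section{Introduction}

Whether campaigns change votes is an old question in the study of persuasion, and TV debates are its best-known test case. Le Pennec and Pons (2023, LP hereafter) compare voters interviewed just before and just after 56 debates. They find that stated intentions predict final votes about equally well in the two groups. Jun and Lee (2026, JL hereafter) reach the same result under monotonicity assumptions alone, bounding the gain in vote choice consistency by 0.7 percentage points. Both papers conclude that debates have little influence on how people vote.

That conclusion concerns the share of voters who would have voted differently without the debate. Neither paper bounds this share, and it is not obvious that their design can. By election day both groups have lived through the debate, so there is no control group for the final vote, and nobody records how each voter read it. Consistency is also an indirect guide. Suppose that a debate raises a voter's chance of choosing candidate A from 80\% to 100\%, or lowers it to 60\%, with equal probability. She names A in every interview, yet the debate changes her vote one time in five.

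In this paper, we determine what a before-and-after survey reveals about the effect of an unobserved treatment on a later choice. The data define two distributions, $\mu$ and $\nu$, of the probability of voting for A, one for each side of the debate. Let $L_\mu$ and $L_\nu$ be their generalized Lorenz curves. In the leading case, the sharp upper bound on the share of votes changed is
\[
\inf_{0=u_0<\dots<u_n=1}\ \sum_{k=1}^n\Bigl\{L_\mu(u_{k-1})+L_\mu(u_k)-2L_\nu\Bigl(\frac{u_{k-1}+u_k}{2}\Bigr)\Bigr\},
\]
where the infimum runs over all finite partitions. Theorem~\ref{thm:main} also gives the joint identified set for persuasion and backlash, sharp bounds on the persuasion rates, and all testable restrictions. It covers stated intentions, stated probabilities, rounded answers, and refusals to answer.

Three consequences follow. First, if at least three quarters of each camp vote as they intended before the debate, then post-debate intentions have no identifying power at all. For the rates that JL report, the sharp bound is 20\% of votes. It is attained by a population that satisfies all of JL's assumptions. Second, stated probabilities are informative, but the bound is of the order of the \emph{square root} of the gain in predictive accuracy. Third, inference is correspondingly slow. We give a confidence bound that is valid in finite samples and converges at the rate $n^{-1/4}$, and we show that this rate cannot be improved.

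The persuasion rate is due to DellaVigna and Kaplan (2007), and Jun and Lee (2023) give it a causal formulation related to Pearl's (1999) probabilities of causation. Recent work bounds such parameters under sample selection (Possebom and Riva, 2025), with multivalued treatments (Shu and Li, 2026), and under various forms of monotonicity (Hashimoto, Kawakami, and Tian, 2026; C\^ot\'e and Wang, 2026). These papers start from outcome distributions for treated and untreated units, which are unavailable here. We take our monotonicity assumptions from Manski (1997) and Manski and Pepper (2000). We follow Manski (1990) and Manski and Molinari (2010) in reading survey answers as brackets on a choice probability. Our testable restrictions adapt the convex-order characterization of rational expectations in D'Haultf\oe uille, Gaillac, and Maurel (2021).

Mathematically, the bound is the value of a martingale transport problem. It is related to the problem of Hobson and Neuberger (2012). It is the version, with a two-point reference law, of the problem studied by Backhoff-Veraguas et al.\ (2020), Tschiderer (2024), and Acciaio and Marini (2026). That literature provides duality, existence, and fixed-point results; to our knowledge, the formula above is new. Our proof combines shortest-path potentials with convex minorants of integrated quantiles, a device also used by Alfonsi, Corbetta, and Jourdain (2020). The link between belief movement and variance behind Theorem~\ref{thm:root}(i) is classical (Mertens and Zamir, 1977; Augenblick and Rabin, 2021).

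Section~\ref{sec:prelim} sets out the model, and Section~\ref{sec:id} contains the identification results. Section~\ref{sec:inf} treats inference, and Section~\ref{sec:alt} examines the role of each assumption. Section~\ref{sec:eg} returns to the evidence on debates, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Draw a voter at random from a population of voter--debate pairs. Let $H$ be everything she knows just before the debate, and let $D\in\mathbb R$ measure how favorable to candidate A she finds it. Neither is observed. Let $Y(d)\in\{0,1\}$ indicate a final vote for A when $D=d$, so that her actual vote is $Y=Y(D)$. The benchmark $d=0$ stands for no debate. The shares of voters moved toward and away from A are
\[
\pi^+=\Pr\{Y=1,\ Y(0)=0\}\quad\text{and}\quad \pi^-=\Pr\{Y=0,\ Y(0)=1\}.
\]
The share of votes changed is $\tau=\pi^++\pi^-$, and the net effect on A's vote share is $\pi^+-\pi^-$. The persuasion rate and its reverse version are
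\[
\theta=\Pr\{Y=1\mid Y(0)=0\}\quad\text{and}\quad \rtheta=\Pr\{Y(0)=0\mid Y=1\}.
\]
We assume that $\bar y=\Pr(Y=1)\in(0,1)$, and we consider $\theta$ only when it is well defined.

Two samples are drawn from this population. The first is interviewed before the debate and gives an answer $R_0$, which is a function of $H$. The second is interviewed afterward and gives an answer $R_1$. Both later report their votes. The data therefore identify the laws of $(R_0,Y)$ and $(R_1,Y)$, but not that of $(R_0,R_1)$. Any amount of other news may arrive between the interviews.

The variables $H,R_0,R_1$ take values in standard Borel spaces. We fix a regular conditional distribution of $Y(\cdot)$ given $(H,D)$ and write $m(d\mid h,t)=\Pr\{Y(d)=1\mid H=h,D=t\}$.

\begin{assumption}[Monotone Treatment Response (MTR)]\label{a:mtr}
For every voter, $Y(d)$ is nondecreasing in $d$.
\end{assumption}

\begin{assumption}[Monotone Treatment Selection (MTS)]\label{a:mts}
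For all $d$ and $h$, $m(d\mid h,t)$ is nondecreasing in $t$.
\end{assumption}

Because $D$ is specific to the voter and can have either sign, MTR allows backlash. It says only that a better impression of A never turns her against A. MTS allows those who were going to drift toward A to judge the debate more kindly. Both hold if $Y(d)=\one\{U+d+\eta>0\}$, where $U$ is a function of $H$ and later news $\eta$ is stochastically increasing in $D$ given $H$. We call $D$ \emph{exogenous} if $m(d\mid h,t)$ does not depend on $t$.

\begin{assumption}[No Foregone Conclusion]\label{a:alpha}
For a known $\alpha\in(0,1)$, we have $\Pr(D>0\mid H)\le\alpha$ and $\Pr(D<0\mid H)\le\alpha$ almost surely.
\end{assumption}

An effect that is fully foreseen is already reflected in pre-debate answers, so some restriction of this kind is needed. Our leading case is $\alpha=1/2$, which makes zero a conditional median of $D$. This is only a normalization if the benchmark is redefined as the median debate. If the benchmark is no debate, it is substantive, and $\alpha$ serves as a sensitivity parameter. Throughout, $\beta=1-\alpha$.

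\begin{assumption}[Bracketing]\label{a:br}
For known measurable functions $0\le \ell\le r\le1$, we have $\ell(R_1)\le\Pr(Y=1\mid H,D,R_1)\le r(R_1)$ almost surely.
\end{assumption}

If voters name the candidate they are more likely to choose, the brackets are $[0,1/2]$ and $[1/2,1]$. If they state a probability, as in Delavande and Manski (2010), then $\ell(R_1)=r(R_1)=R_1$. Rounding widens the bracket, and a refusal has the bracket $[0,1]$. These readings presume rational expectations. Since a debate is a common shock, they are most natural in a sample that pools many elections, as LP's does.

\section{Identification}\label{sec:id}

We begin by relating effects on votes to movements in probabilities. Let
\[
p_0=\Pr(Y=1\mid H),\qquad p_1=\Pr(Y=1\mid H,D),\qquad p_*=m(0\mid H,0).
\]

\begin{lemma}[Benchmark]\label{lem:bench}
Under Assumptions~\ref{a:mtr} and~\ref{a:mts}, $p_1\ge p_*$ when $D\ge0$, $p_1\le p_*$ when $D\le0$, and
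\[
\pi^+\le\E(p_1-p_*)_+,\qquad \pi^-\le \E(p_*-p_1)_+.
\]
The last two inequalities are equalities if $D$ is exogenous.
\end{lemma}

None of $p_0,p_1,p_*$ is observed. However, the data identify $q_j=\Pr(Y=1\mid R_j)$ for $j=0,1$. Let $\mu$ be the law of $q_0$. Let $\nu$ be the law of a variable $Z$ that, given $R_1$, takes only the values $\ell(R_1)$ and $r(R_1)$ and has mean $q_1$.

For a law $\lambda$ on $[0,1]$ with quantile function $Q_\lambda$, the generalized Lorenz curve is $L_\lambda(u)=\int_0^uQ_\lambda$. We write $\lambda\preceq\lambda'$ for the convex order, which holds if and only if $L_\lambda\ge L_{\lambda'}$ with equality at one (Shaked and Shanthikumar, 2007, Section 3.A). Consider the restrictions
\begin{equation}\label{eq:test}
\ell(R_1)\le q_1\le r(R_1)\ \text{ almost surely},\qquad \mu\preceq\nu,
\end{equation}
and define
\begin{align}
c(u,v)&=\alpha L_\mu(u)+\beta L_\mu(v)-L_\nu(\alpha u+\beta v),\notag\\
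G_\alpha(\mu,\nu)&=\frac1\beta\ \inf_{0=u_0<\dots<u_n=1}\ \sum_{k=1}^n c(u_{k-1},u_k).\label{eq:G}
\end{align}
If $\mu\preceq\nu$, then $c\ge0$ because $L_\mu$ is convex. We abbreviate $G_\alpha=G_\alpha(\mu,\nu)$ and $G=G_{1/2}$.

\begin{theorem}\label{thm:main}
Assumptions~\ref{a:mtr}--\ref{a:br} are compatible with the data if and only if \eqref{eq:test} holds. In that case, the sharp identified sets are as follows.
\begin{enumerate}
\item For every $\alpha$, they are $\pi^+\in[0,G_\alpha]$ and $\rtheta\in[0,G_\alpha/\bar y]$.
\item For $\alpha=1/2$, the set for $(\pi^+,\pi^-)$ is the triangle $\{\pi^+\ge0,\ \pi^-\ge0,\ \pi^++\pi^-\le G\}$. In particular,
\[
0\le\tau\le G,\qquad -G\le\pi^+-\pi^-\le G,\qquad 0\le\theta\le\frac{G}{1-\bar y+G}.
\]
\item For every $\alpha$, if backlash is also excluded by assuming $D\ge0$, they are $\tau\in[0,G_\alpha]$ and $\theta\in[0,G_\alpha/(1-\bar y+G_\alpha)]$.
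\end{enumerate}
All of these sets remain the same if MTS is strengthened to exogeneity.
\end{theorem}

Bounds on $\pi^-$ for general $\alpha$ follow by exchanging the candidates. The core of the proof is the next lemma. Call a random pair $(a,b)$ \emph{admissible} if $0\le a\le b\le1$ and
\[
\mu\preceq\law(\beta a+\alpha b),\qquad \beta\law(a)+\alpha\law(b)\preceq\nu.
\]
One may think of $a$ and $b$ as a voter's probabilities of choosing A after a bad and a good debate.

\begin{lemma}[Shortest Path]\label{lem:path}
If $\mu\preceq\nu$, the maximum of $\alpha\E(b-a)$ over admissible pairs is attained and equals $G_\alpha(\mu,\nu)$.
\end{lemma}

Every partition in \eqref{eq:G} gives a valid bound. A fine partition pays the gap $L_\mu-L_\nu$ many times, whereas a coarse one pays for the curvature of $L_\mu$. The lemma shows that the best compromise is sharp, and its proof constructs the least favorable electorate.

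If $\mu$ is a point mass, the partition $\{0,1\}$ is optimal and $G_\alpha=\bar y-L_\nu(\beta)/\beta$. For example, let $H$ be constant, let $D=R_1$ be binary and observed, and set $\alpha=\Pr(D=1)$ and $\ell(R_1)=r(R_1)=q_1$. Then $G_\alpha=\alpha\{\Pr(Y=1\mid D=1)-\Pr(Y=1\mid D=0)\}$. Dividing by $\Pr(Y=1,D=1)$ recovers JL's bound on the probability of necessity.

\subsection{Stated Intentions}

Suppose that $R_0,R_1\in\{0,1\}$ are intentions to vote for A, with brackets $[0,1/2]$ and $[1/2,1]$. The consistency rates are $C_0=\Pr(R_0=Y)$ and $C_1=\Pr(R_1=Y)$. Camp $j$ has size $s_j=\Pr(R_0=j)>0$ and defection rate $e_j=\Pr(Y\ne j\mid R_0=j)$.

\begin{theorem}\label{thm:int}
Suppose that \eqref{eq:test} holds and $e_0,e_1\le1/2$. Then $C_1\ge C_0$ and
\[
G=1-C_0-\Bigl\{\sum_{j=0}^1s_j\bigl(2e_j-\tfrac12\bigr)_+-(C_1-C_0)\Bigr\}_+ .
\]
In particular, if $e_0,e_1\le1/4$, then $G=1-C_0$ whatever the post-debate data are.
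\end{theorem}

The value $1-C_0$ is the bound that one would obtain without interviewing anyone after the debate. When both camps are fairly loyal, it remains sharp even if the two samples have identical distributions.

\subsection{Stated Probabilities}

Let $\Delta=\Var(\nu)-\Var(\mu)$. When both answers are calibrated probabilities, so that $q_j=R_j$, this is the fall in mean squared prediction error, $\Delta=\E(Y-R_0)^2-\E(Y-R_1)^2$.

\begin{theorem}[Square-Root Law]\label{thm:root}\leavevmode
\begin{enumerate}
\item Under Assumptions~\ref{a:mtr}--\ref{a:br}, $G_\alpha\le\sqrt{\alpha\Delta/\beta}$. If $\alpha\ge1/2$, then also $\tau\le\sqrt{\alpha\Delta/\beta}$. Both bounds are attained if $\mu$ is a point mass and $\nu$ has two atoms, with mass $\alpha$ on the higher one.
\item Let $Q_\mu$ be continuously differentiable on $[0,1]$ with $Q_\mu'>0$. Suppose that $\mu\preceq\nu_t$ and that $(L_\mu-L_{\nu_t})/t\to\kappa$ uniformly as $t\downarrow0$. Then
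\[
\lim_{t\downarrow0}\frac{G_\alpha(\mu,\nu_t)}{\sqrt t}=\sqrt{\frac{2\alpha}{\beta}}\int_0^1\sqrt{\kappa(u)\,Q_\mu'(u)}\,du .
\]
\end{enumerate}
\end{theorem}

Thus a debate that leaves the distribution of stated probabilities unchanged changes no votes, which is not true of stated intentions. Part (ii) shows that the square root is the typical order of the bound in smooth populations. Small gains in accuracy must therefore be read with care: for $\alpha=1/2$, a fall in mean squared error of $0.0025$ is compatible with 5\% of votes being changed.

\section{Estimation and Inference}\label{sec:inf}

The lower bounds on $\pi^+$, $\tau$, $\theta$, and $\rtheta$ are zero, so we need an upper confidence bound for $G_\alpha$. Substituting estimated curves into \eqref{eq:G} is unsafe, since a partition with many cells can exploit any negative estimate of $c$. We therefore charge a toll for each cell. Suppose that
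\begin{equation}\label{eq:band}
\sup_u|\hat L_\mu(u)-L_\mu(u)|\le\varepsilon\quad\text{and}\quad\sup_u|\hat L_\nu(u)-L_\nu(u)|\le\varepsilon
\end{equation}
with probability at least $1-\gamma$, where $\varepsilon>0$. Let $\hat c$ be the sample analog of $c$, and define
\[
\hat G_\alpha=\frac1\beta\ \inf_{0=u_0<\dots<u_n=1}\ \sum_{k=1}^n\{\hat c(u_{k-1},u_k)+2\varepsilon\}.
\]
On a grid, this is a shortest-path problem, and restricting to a grid preserves coverage.

Any valid band may be used, including one that accounts for clustering. In the \emph{probabilistic polling design}, there are two independent random samples of size $n$, with $q_j=R_j$ and $\ell(R_1)=r(R_1)=R_1$. The error in an empirical Lorenz curve is then at most $\int_0^1|\hat F-F|$, where $F$ is the distribution function. Massart's (1990) inequality $\Pr(\sup|\hat F-F|>\varepsilon)\le2e^{-2n\varepsilon^2}$ gives \eqref{eq:band} with $\varepsilon=\sqrt{\log(4/\gamma)/(2n)}$.

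\begin{theorem}\label{thm:inf}\leavevmode
\begin{enumerate}
\item If $\mu\preceq\nu$, then on the event \eqref{eq:band},
\[
G_\alpha\le\hat G_\alpha\le G_\alpha+\sqrt{32\varepsilon/\beta}+8\varepsilon/\beta.
\]
\item In the probabilistic polling design, let $\hat U_n$ satisfy $\Pr(\pi^+\le\hat U_n)\ge1-\gamma$ in every population obeying Assumptions~\ref{a:mtr}--\ref{a:br}. Let $\mu$ and $\nu$ both be uniform, so that $G_\alpha=0$. Then, for all large $n$,
\[
\Pr\Bigl(\hat U_n\ge\tfrac1{13}\sqrt{2\alpha/\beta}\;n^{-1/4}\Bigr)\ge\tfrac34-\gamma.
\]
\end{enumerate}
\end{theorem}

Hence $[0,\hat G_\alpha]$ covers the identified set for $\pi^+$ in finite samples, without smoothness conditions. In the polling design its excess length is of order $n^{-1/4}$, which is the best uniform rate. The band also yields a specification test: reject the model if $\hat L_\mu-\hat L_\nu<-2\varepsilon$ at some point.

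\section{Bounds under Alternative Assumptions}\label{sec:alt}

We next ask whether our assumptions can be weakened, and whether stronger ones would help. Say that there is \emph{no other news} if $p_0=q_0$ and $\Pr(Y=1\mid H,D,R_1)=p_1$. This describes interviews held immediately before and after the debate, with a first answer that summarizes what the voter knows.

\begin{theorem}\label{thm:alt}
Let the data satisfy \eqref{eq:test}.
\begin{enumerate}
\item Let $\alpha\ge1/2$. If Assumption~\ref{a:mtr} or Assumption~\ref{a:alpha} is dropped, the identified set for $\pi^+$ is $[0,\bar y]$. If Assumption~\ref{a:mts} is dropped, it contains $[0,\alpha\bar y]$.
\item Let $\alpha=1/2$, and add to Assumptions~\ref{a:mtr}--\ref{a:br} that $D$ is exogenous and there is no other news. The sharp upper bound on $\tau$ is still $G$. In the setting of Theorem~\ref{thm:int}, we also have $\tau\ge(C_1-C_0)/2$.
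\end{enumerate}
\end{theorem}

Part (i) shows that none of the first three assumptions is dispensable. Part (ii) shows that the upper bound is not an artifact of endogeneity or of a wide survey window. In an ideal design, the gain in consistency bounds the share of votes changed from \emph{below}. We do not claim that this lower bound is sharp.

\section{Empirical Example}\label{sec:eg}

We now apply Theorem~\ref{thm:int} to the consistency rates for LP's data within three days of a debate. We use only the point estimates in JL's Table 2, where $C_0$ is the lower bound on the already-persuaded share and $1-C_1$ is the lower bound on the never-persuadable share. We treat these as rates from a two-candidate race without undecided answers. LP's data are richer, so the exercise shows what the two rates alone can establish.

\begin{table}[ht]
\caption{Effects on Consistency and on Votes (in Percent, $\alpha=1/2$)}\label{tab}
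\begin{tabular}{lcccc}
\hline\hline
 & & & JL's upper bound on & Sharp upper bound on\\
 & $C_0$ & $C_1$ & the gain in consistency & the share of votes changed\\
\hline
All & 79.88 & 80.56 & 0.68 & 20.12\\
Age $<50$ & 78.04 & 79.10 & 1.06 & 21.96\\
Age $\ge50$ & 81.30 & 81.70 & 0.40 & 18.70\\
U.S. & 87.30 & 87.94 & 0.65 & 12.70\\
U.K. & 83.59 & 84.20 & 0.61 & 16.41\\
\hline
\end{tabular}
\end{table}

The last column of Table~\ref{tab} is $e=1-C_0$, which is below $1/4$ in every row. A simple population attains it. Let $H=R_0$, with two camps of equal size, and let $D=\pm1$ be a fair coin. With $W$ uniform on $[0,1]$ and all three variables independent, set
\[
Y(d)=\one\{W\le q_0+e\operatorname{sign}(d)\},\qquad q_0=\begin{cases}1-e&\text{if }R_0=1,\\ e&\text{if }R_0=0.\end{cases}
\]
Then $\tau=e$. After the debate, each voter repeats her earlier intention, except that a random fraction $(C_1-C_0)/e$ of the eventual defectors learn that they will defect and say so. Everyone else remains loyal with conditional probability at least $1-2e\ge1/2$, so Assumptions~\ref{a:mtr}--\ref{a:br} hold and both rates are matched.

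In this population, no consistent voter becomes inconsistent, and interview dates are random. JL's assumptions therefore hold, and their persuasion rate is $(C_1-C_0)/e$, about 3.4\% in the full sample. Nevertheless, the debate changes one vote in five. JL's bounds on consistency are correct, and our calculation does not show that debates have large effects. It shows that the consistency rates cannot rule them out.

\section{Conclusions}\label{sec:concl}

We have obtained sharp bounds on the number of votes changed by a message whose reception is never observed, using only interviews before and after it. Stated intentions can be wholly uninformative about this number. Stated probabilities are informative, at a square-root cost in identification and a fourth-root cost in inference. The same analysis applies to any public event that precedes a binary choice. For empirical work, it suggests asking respondents for the percent chance of each choice and reporting the two Lorenz curves.

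Two questions remain open. One is the exact identified set for $\tau$ when $\alpha\ne1/2$ and backlash is allowed. The other is the joint identified set for flows among three or more candidates, where a voter's reading of the debate need not be one-dimensional.

\section*{Appendix}

We use two standard facts. First, if $X$ has law $\lambda$, then $\E[X\one_E]\ge L_\lambda(\Pr(E))$ for every event $E$. Second, if $\lambda\preceq\lambda'$, there are $X\sim\lambda$ and $X'\sim\lambda'$ with $\E[X'\mid X]=X$ (Strassen, 1965, Theorem 8).

\subsection*{Proof of Lemma~\ref{lem:bench}}

By MTR and MTS, $p(h,t)=m(t\mid h,t)$ is nondecreasing in $t$. Since $p_1=p(H,D)$ and $p_*=p(H,0)$, the first claim follows. For $t>0$,
\[
\Pr\{Y=1,Y(0)=0\mid H=h,D=t\}=m(t\mid h,t)-m(0\mid h,t)\le p(h,t)-p(h,0),
\]
where the equality uses MTR and the inequality uses MTS. Under exogeneity, the inequality is an equality. For $t\le0$, both this probability and $\{p(h,t)-p(h,0)\}_+$ are zero. Integrating gives the result for $\pi^+$, and $\pi^-$ is symmetric. \qed

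\subsection*{Proof of Lemma~\ref{lem:path}}

\subsubsection*{Upper Bound}
Let $(a,b)$ be admissible, and put $x=\beta a+\alpha b$. Enlarging the probability space, take a uniform variable $S$ such that $x$ is a nondecreasing function of $S$. Define
\[
A(u)=\E[a\one\{S\le u\}],\qquad B(u)=\E[b\one\{S\le u\}],\qquad \delta=\alpha\beta(B-A).
\]
Then $L:=\beta A+\alpha B$ is the Lorenz curve of $x$, so $L\le L_\mu$. Also, $\beta A=\beta L-\delta$ and $\alpha B=\alpha L+\delta$.

Let an independent coin select $b$ with probability $\alpha$ and $a$ otherwise. The selected value has a law below $\nu$ in convex order. Consider the event that either $a$ is selected and $S\le v$, or $b$ is selected and $S\le u$. It has probability $\alpha u+\beta v$, so the first fact gives
\begin{equation}\label{eq:cut}
\beta A(v)+\alpha B(u)\ge L_\nu(\alpha u+\beta v)\quad\text{for all }u,v\in[0,1].
\end{equation}
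Hence $\delta(v)-\delta(u)\le c(u,v)$. Summing along a partition and taking the infimum yields $\alpha\beta\E(b-a)=\delta(1)\le\beta G_\alpha$.

\subsubsection*{A Potential}
We now reverse this argument. Redefine $\delta(u)$ as the infimum of $\sum_kc(u_{k-1},u_k)$ over partitions of $[0,u]$, with $\delta(0)=0$. Then $\delta$ is bounded and $\delta(1)=\beta G_\alpha$. We claim that
\begin{equation}\label{eq:pot}
\delta(v)\le\delta(u)+c(u,v)\quad\text{for all }u,v\in[0,1].
\end{equation}
For $v>u$, append $v$ to a partition of $[0,u]$. For $v=u$, use $c\ge0$. For $v<u$, take any partition $0=u_0<\dots<u_n=u$, and let $j$ satisfy $u_{j-1}\le v<u_j$. We have
\[
c(u_{j-1},v)+c(u,u_j)\le c(u_{j-1},u_j)+c(u,v).
\]
Indeed, the terms in $L_\mu$ cancel. The two arguments of $L_\nu$ on the left have the same sum as those on the right and lie outside them, so the inequality follows from the convexity of $L_\nu$. Since $c\ge0$,
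\[
\delta(v)\le\sum_{k<j}c(u_{k-1},u_k)+c(u_{j-1},v)\le\sum_{k\le n}c(u_{k-1},u_k)+c(u,v),
\]
which proves \eqref{eq:pot}.

Set $A=L_\mu-\delta/\beta$ and $B=L_\mu+\delta/\alpha$. Then $\beta A+\alpha B=L_\mu$, and \eqref{eq:pot} is the same as \eqref{eq:cut}.

\subsubsection*{Convexification}
Let $\tilde A$ and $\tilde B$ be the greatest convex minorants of $A$ and $B$ on $[0,1]$. Thus $\tilde A(v)$ is the infimum of $\sum_iw_iA(v_i)$ over finite convex combinations $v=\sum_iw_iv_i$. The minorants agree with $A$ and $B$ at zero and one. Averaging \eqref{eq:cut} over a convex combination for $v$ and one for $u$, and using the convexity of $L_\nu$, shows that $(\tilde A,\tilde B)$ also satisfies \eqref{eq:cut}.

Taking $u=0$ in \eqref{eq:cut} gives $\tilde A(v)\ge0=\tilde A(0)$. Next take $u=1$. Because $L_\nu$ is 1-Lipschitz and $\beta\tilde A(1)+\alpha\tilde B(1)=L_\nu(1)$, we get $\tilde A(1)-\tilde A(v)\le1-v$. By convexity, all chords of $\tilde A$ have slopes in $[0,1]$. So $\tilde A$ is the integral of a nondecreasing function with values in $[0,1]$. Taking $v=0$ and $v=1$ shows the same for $\tilde B$.

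\subsubsection*{Attainment}
Let $a=\tilde A'(S)$ and $b=\tilde B'(S)$, with $S$ uniform. The Lorenz curve of $x=\beta a+\alpha b$ is $\beta\tilde A+\alpha\tilde B\le L_\mu$, with equality at one. Hence $\mu\preceq\law(x)$. The lowest part of a mixture consists of lowest parts of its components. The Lorenz curve of $\beta\law(a)+\alpha\law(b)$ at $w$ is therefore
\[
\min\{\beta\tilde A(v)+\alpha\tilde B(u):\ \alpha u+\beta v=w\}\ge L_\nu(w),
\]
with equality at one. Hence this mixture is below $\nu$. Moreover,
\[
\alpha\E(b-a)=\alpha\{B(1)-A(1)\}=\delta(1)/\beta=G_\alpha.
\]
Finally, replace $(a,b)$ by $(x,x)$ wherever $a>b$. This leaves $x$ unchanged, lowers the mixture in convex order, and does not lower $\E(b-a)$. The resulting pair is admissible and attains $G_\alpha$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Empirical Contents}
Let $P_1=\Pr(Y=1\mid H,D,R_1)$. Given $R_1$, it lies in $[\ell(R_1),r(R_1)]$ and has mean $q_1$. This proves the first part of \eqref{eq:test}. A convex function lies below its chords, so $\law(P_1)\preceq\nu$. By Jensen's inequality,
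\begin{equation}\label{eq:chain}
\mu\preceq\law(p_0)\preceq\law(p_1)\preceq\law(P_1)\preceq\nu.
\end{equation}

\subsubsection*{Validity}
Let $Q_H$ be the left-continuous quantile function of $p_1$ given $H$, and set
\[
a=\frac1\beta\int_0^\beta Q_H,\qquad b=\frac1\alpha\int_\beta^1Q_H.
\]
Then $\beta a+\alpha b=p_0$, and $\beta\law(a)+\alpha\law(b)\preceq\law(p_1)$ by Jensen's inequality. By \eqref{eq:chain}, $(a,b)$ is admissible. Lemma~\ref{lem:bench} and Assumption~\ref{a:alpha} imply
\begin{equation}\label{eq:quant}
\Pr(p_1>p_*\mid H)\le\alpha,\qquad\Pr(p_1<p_*\mid H)\le\alpha.
\end{equation}
The first inequality gives $p_*\ge Q_H(\beta)\ge a$. Therefore,
\[
\E[(p_1-p_*)_+\mid H]\le\E[\{p_1-Q_H(\beta)\}_+\mid H]=\alpha\{b-Q_H(\beta)\}\le\alpha(b-a).
\]
Lemmas~\ref{lem:bench} and~\ref{lem:path} now yield $\pi^+\le G_\alpha$. If $\alpha=1/2$, then \eqref{eq:quant} says that $p_*$ is a conditional median of $p_1$. Hence $\E[|p_1-p_*|\mid H]=(b-a)/2$, and $\tau\le G$.

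\subsubsection*{Construction}
Suppose that \eqref{eq:test} holds, and let $(a,b)$ be any admissible pair, with $x=\beta a+\alpha b$. We build a population that reproduces the data.

By Strassen's theorem, couple $q_0$ and $x$ so that $\E[x\mid q_0]=q_0$. Draw $R_0$ given $q_0$ and $(a,b)$ given $x$ from their conditional laws, independently. Then $\E[x\mid R_0]=q_0$. Let $H=(R_0,a,b)$. Take $W$ uniform on $[0,1]$, with $H$, $D$, and $W$ independent. For $\rho\in[0,1]$, define
\[
Y(d)=\one\{W\le g(d)\},\qquad g(d)=\begin{cases}a&\text{if }d<0,\\ a+\rho(b-a)&\text{if }d=0,\\ b&\text{if }d>0.\end{cases}
\]
We use two designs. In design A, $\rho=0$ and $D\in\{0,1\}$ with $\Pr(D=1)=\alpha$. In design B, $\alpha=1/2$, $\rho$ is arbitrary, and $D=\pm1$ is a fair coin. Both satisfy MTR, exogeneity, and Assumption~\ref{a:alpha}. In both, $p_1$ equals $b$ with probability $\alpha$ and $a$ otherwise. Thus $p_0=x$, and $(R_0,Y)$ has the observed law.

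Since $\law(p_1)\preceq\nu$, Strassen's theorem gives a kernel $K(p,dz)$ that has mean $p$ and carries $\law(p_1)$ to $\nu$. Given $(H,D,W)$, draw a signal $Z$ from
\[
\frac{zK(p_1,dz)}{p_1}\ \text{ if }Y=1,\qquad \frac{(1-z)K(p_1,dz)}{1-p_1}\ \text{ if }Y=0.
\]
Then $Z$ has law $K(p_1,\cdot)$ given $(H,D)$, so $Z\sim\nu$. By Bayes' rule, $\Pr(Y=1\mid H,D,Z)=Z$.

The definition of $\nu$ specifies a joint law for $(R_1,Z)$. Draw $R_1$ from its conditional law given $Z$, independently of everything else. Then
\[
\Pr(Y=1\mid H,D,Z,R_1)=Z\in\{\ell(R_1),r(R_1)\}.
\]
Averaging over $Z$ verifies Assumption~\ref{a:br}. It also gives $\Pr(Y=1\mid R_1)=\E[Z\mid R_1]=q_1$, so $(R_1,Y)$ has the observed law.

\subsubsection*{Identified Sets}
Shrinking $a$ and $b$ proportionally toward $x$ preserves admissibility. By Lemma~\ref{lem:path}, $v=\alpha\E(b-a)$ can therefore take any value in $[0,G_\alpha]$. Design A has $D\ge0$ and gives $(\pi^+,\pi^-)=(v,0)$. Design B gives $(\pi^+,\pi^-)=((1-\rho)v,\rho v)$, which fills the triangle. It remains to use
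\[
\rtheta=\frac{\pi^+}{\bar y},\qquad\theta=\frac{\pi^+}{1-\bar y+\pi^+-\pi^-}.
\]
This proves (i), and also (iii), since $D\ge0$ implies $\pi^-=0$. For (ii), note that $(b-a)/2\le1-x$, so $G\le1-\bar y$. On the triangle, therefore, $\pi^+(1-\bar y)+G\pi^-\le G(1-\bar y)$. This rearranges to $\theta\le G/(1-\bar y+G)$, and design A attains every value in that range. \qed

\subsection*{Proof of Theorem~\ref{thm:int}}

The law $\nu$ is supported on $\{0,1/2,1\}$ and satisfies $\int|z-\frac12|\,d\nu=C_1-\frac12$. A law $\lambda$ with mean $\bar y$ is below $\nu$ if and only if
\begin{equation}\label{eq:three}
\int|z-\tfrac12|\,d\lambda\le C_1-\tfrac12.
\end{equation}
Necessity is clear. For sufficiency, spread the mass of $\lambda$ to the endpoints of each half of $[0,1]$, preserving means. This keeps the integral fixed, and laws on $\{0,1/2,1\}$ with a common mean are ordered by that integral. Applying \eqref{eq:three} to $\mu$ gives $C_1\ge C_0$.

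Write $M=\sum_js_j(2e_j-\frac12)_+$. Let $(a,b)$ be admissible, with $x=(a+b)/2$. Since $(b-a)/2\le\min(x,1-x)$, which is concave in $x$, we have $G\le\sum_js_je_j=1-C_0$. We also have
\[
\frac{b-a}2\le\frac{|a-\frac12|+|b-\frac12|}2-\psi(x),\qquad\psi(x)=(2x-\tfrac32)_++(\tfrac12-2x)_+.
\]
For $x\in[1/4,3/4]$, this is the triangle inequality. For $x>3/4$, we have $a\ge2x-1>1/2$, and the slack in the triangle inequality is $a-\frac12\ge\psi(x)$. The case $x<1/4$ is symmetric. Because $\psi$ is convex, \eqref{eq:three} gives
\[
G\le C_1-\tfrac12-\sum_js_j(\tfrac12-2e_j)_+=1-C_0-\{M-(C_1-C_0)\}.
\]

For attainment, choose $t_j\in[0,(2e_j-\frac12)_+]$ with $\sum_js_jt_j=\{M-(C_1-C_0)\}_+$. Set $(a,b)=(1-2e_1+t_1,\,1-t_1)$ in camp 1 and $(a,b)=(t_0,\,2e_0-t_0)$ in camp 0. Then $x\sim\mu$. In camp $j$,
\[
\frac{|a-\frac12|+|b-\frac12|}2=\tfrac12-e_j+(2e_j-\tfrac12)_+-t_j.
\]
The average is $C_0-\frac12+M-\sum_js_jt_j\le C_1-\frac12$, so the pair is admissible by \eqref{eq:three}. Its value is $1-C_0-\sum_js_jt_j$, as claimed. \qed

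\subsection*{Proof of Theorem~\ref{thm:root}}

\subsubsection*{Part (i)}
For an admissible pair, the variance of $\beta\law(a)+\alpha\law(b)$ exceeds that of $\beta a+\alpha b$ by $\alpha\beta\E(b-a)^2$. Hence $\alpha\beta\E(b-a)^2\le\Delta$. The Cauchy--Schwarz inequality gives $G_\alpha\le\sqrt{\alpha\Delta/\beta}$.

For $\tau$, condition on $H$, and let $\sigma^2$ be the variance of $p_1$. By the symmetry of \eqref{eq:quant}, we may assume that $g=p_0-p_*\ge0$. Let $\xi=1$ if $p_1>p_*$ and $\xi=-1$ otherwise, and let $w=\Pr(\xi=1)\le\alpha$. Then
\[
\E|p_1-p_*|=\operatorname{Cov}(p_1,\xi)+g(2w-1)\le2\sigma\sqrt{w(1-w)}+g(2w-1).
\]
If $w\le1/2$, this is at most $\sigma$. Otherwise, Cantelli's inequality gives $g\le\sigma\sqrt{w/(1-w)}$, and the right side is at most $\sigma\sqrt{w/(1-w)}$. In both cases it is at most $\sigma\sqrt{\alpha/\beta}$.

Now average over $H$, using Lemma~\ref{lem:bench} and $\E\sigma^2=\Var(p_1)-\Var(p_0)\le\Delta$, which follows from \eqref{eq:chain}. For equality, take $a$ and $b$ to be the atoms of $\nu$ and use design A.

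\subsubsection*{Part (ii)}
Put $\kappa_t=L_\mu-L_{\nu_t}\ge0$, and note that $\kappa$ is continuous and nonnegative. For a cell $[u,v]$ of length $h$, Taylor's theorem gives
\[
c(u,v)=\tfrac12\alpha\beta Q_\mu'(\zeta)h^2+\kappa_t(\alpha u+\beta v)\quad\text{for some }\zeta\in[u,v].
\]
Fix $\eta>0$, let $f=\{2(\kappa+\eta)/(\alpha\beta Q_\mu')\}^{1/2}$, and take $u_k=\min\{1,\,u_{k-1}+\sqrt t\,f(u_{k-1})\}$. The last cell costs $O(t)$, and the others form a Riemann sum. Therefore,
\[
\limsup_{t\downarrow0}\frac{\beta G_\alpha(\mu,\nu_t)}{\sqrt t}\le\int_0^1\Bigl(\tfrac12\alpha\beta Q_\mu'f+\frac\kappa f\Bigr)\le\int_0^1\sqrt{2\alpha\beta(\kappa+\eta)Q_\mu'}.
\]
Let $\eta\downarrow0$ to obtain the upper bound.

Conversely, take partitions whose costs are within $t$ of the infimum. These costs tend to zero and $\min Q_\mu'>0$, so the meshes tend to zero. By the inequality of arithmetic and geometric means, each cell costs at least $h\{2\alpha\beta Q_\mu'(\zeta)\kappa_t(\alpha u+\beta v)\}^{1/2}$. After division by $\sqrt t$, the sum of these terms converges to $\int_0^1\sqrt{2\alpha\beta\kappa Q_\mu'}$. \qed

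\subsection*{Proof of Theorem~\ref{thm:inf}}

\subsubsection*{Part (i)}
On the event \eqref{eq:band}, $c\le\hat c+2\varepsilon\le c+4\varepsilon$. This gives $\hat G_\alpha\ge G_\alpha$. For the other inequality, we show that few cells suffice. For $v_0<\dots<v_m$ and $2\le j\le m$,
\begin{multline*}
c(v_0,v_j)-c(v_0,v_{j-1})-c(v_{j-1},v_j)+c(v_{j-1},v_{j-1})\\
=\{L_\nu(\alpha v_{j-1}+\beta v_j)-L_\nu(v_{j-1})\}-\{L_\nu(\alpha v_0+\beta v_j)-L_\nu(\alpha v_0+\beta v_{j-1})\}.
\end{multline*}
The right side is at most $\beta(v_j-v_{j-1})\{Q_\nu(v_m)-Q_\nu(v_0)\}$, where $Q_\nu(0)=0$. Summing over $j$ and using $c\ge0$ gives
\[
c(v_0,v_m)\le\sum_{j=1}^mc(v_{j-1},v_j)+\beta(v_m-v_0)\{Q_\nu(v_m)-Q_\nu(v_0)\}.
\]
Divide $[0,1]$ into $N$ disjoint intervals of length $1/N$. Given any partition, keep only its first and last points in each interval. At most $2N$ cells remain, and the cost rises by at most $\beta/N$. Thus $\hat G_\alpha\le G_\alpha+1/N+8N\varepsilon/\beta$. Take $N=\lceil\sqrt{\beta/(8\varepsilon)}\,\rceil$.

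\subsubsection*{Part (ii)}
Let $\mu$ be uniform, and let $\kappa(u)=u^2(1-u)^2$. For $t\le1/4$, define $\nu_t$ by $Q_{\nu_t}(u)=u-t\kappa'(u)$. Since $|\kappa''|\le2$, this function maps $[0,1]$ onto itself with derivative at least $1/2$. Also, $L_\mu-L_{\nu_t}=t\kappa$, so $\mu\preceq\nu_t$. The chi-squared divergence of $\nu_t$ from $\mu$ is
\[
\int_0^1\frac{(t\kappa'')^2}{1-t\kappa''}\le2t^2\int_0^1(\kappa'')^2=\tfrac85t^2\le2t^2.
\]
Take $t=1/(4\sqrt n)$. The designs $(\mu,\mu)$ and $(\mu,\nu_t)$ differ only in the marginal law of $R_1$. The Kullback--Leibler divergence between the samples is thus at most $2nt^2=1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$.

By Theorem~\ref{thm:main}, some population with data $(\mu,\nu_t)$ has $\pi^+=G_\alpha(\mu,\nu_t)$. The event $\hat U_n\ge G_\alpha(\mu,\nu_t)$ has probability at least $1-\gamma$ there, and hence at least $3/4-\gamma$ under $(\mu,\mu)$. Finally, Theorem~\ref{thm:root}(ii) gives $n^{1/4}G_\alpha(\mu,\nu_t)\to\sqrt{2\alpha/\beta}/12$. \qed

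\subsection*{Proof of Theorem~\ref{thm:alt}}

\subsubsection*{Part (i)}
Take $(H,R_0,R_1,Y)$ from the construction for Theorem~\ref{thm:main} with $a=b$. Let $V$ be an independent Bernoulli variable with $\Pr(V=0)=w\in[0,1]$. In each case below, $D$ is drawn afresh and independently, so the data and Assumption~\ref{a:br} are unaffected.

Without Assumption~\ref{a:mtr}, let $D=\pm1$ be a fair coin, $Y(0)=YV$, and $Y(d)=Y$ for $d\ne0$. Without Assumption~\ref{a:alpha}, let $D=1$, $Y(d)=YV$ for $d\le0$, and $Y(d)=Y$ for $d>0$. In both cases the remaining assumptions hold and $\pi^+=w\bar y$. The bound $\pi^+\le\bar y$ is trivial.

Without Assumption~\ref{a:mts}, let $D\in\{0,1\}$ with $\Pr(D=1)=\alpha$. Set $Y(d)=YV$ if $D=1$ and $d\le0$, and $Y(d)=Y$ otherwise. Then $\pi^+=w\alpha\bar y$.

\subsubsection*{Part (ii)}
Apply design B to an optimal pair, and denote its coin by $T$. Let $Q(\cdot\mid R_0)$ be the quantile function of its signal $Z$ given $R_0$, extended by zero to the left and by one to the right of $(0,1)$.

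Define a new population with $H=R_0$, with $D$ uniform on $(-1/2,1/2)$, and with $Y(d)=\one\{W\le Q(d+\frac12\mid R_0)\}$. Here $W$ is uniform, and $H,D,W$ are independent. Then $(R_0,p_1)$ has the law of $(R_0,Z)$, so $p_0=q_0$ and $p_1\sim\nu$. Draw $R_1$ given $p_1$ as it was drawn given $Z$ before. This population matches the data and satisfies all the assumptions. With $z_*=Q(\frac12\mid R_0)$, Lemma~\ref{lem:bench} gives
\[
\tau=\E|Z-z_*|\ge\E[T(Z-z_*)]=\tfrac12\E(b-a)=G,
\]
because $T$ is independent of $R_0$ and has mean zero. Theorem~\ref{thm:main} gives the reverse inequality.

For the lower bound, no other news implies $C_j=\frac12+\E|p_j-\frac12|$ for $j=0,1$. Since $p_0-p_*=\E[p_1-p_*\mid H]$,
\[
C_1-C_0\le\E|p_1-p_0|\le\E|p_1-p_*|+\E|p_0-p_*|\le2\E|p_1-p_*|=2\tau.\qed
\]

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item \textsc{Acciaio, B. and A. Marini} (2026): ``Fixed Points for the $q$-Bass Martingale: Existence, Stability, and Convergence,'' arXiv:2609.07351.
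\item \textsc{Alfonsi, A., J. Corbetta, and B. Jourdain} (2020): ``Sampling of Probability Measures in the Convex Order by Wasserstein Projection,'' \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 56, 1706--1729.
\item \textsc{Augenblick, N. and M. Rabin} (2021): ``Belief Movement, Uncertainty Reduction, and Rational Updating,'' \emph{Quarterly Journal of Economics}, 136, 933--985.
\item \textsc{Backhoff-Veraguas, J., M. Beiglb\"ock, M. Huesmann, and S. K\"allblad} (2020): ``Martingale Benamou--Brenier: A Probabilistic Perspective,'' \emph{Annals of Probability}, 48, 2258--2289.
\item \textsc{C\^ot\'e, B. and R. Wang} (2026): ``Probability of Worthwhile Effect of Monotone-Response Treatments,'' arXiv:2607.14414.
\item \textsc{Delavande, A. and C. F. Manski} (2010): ``Probabilistic Polling and Voting in the 2008 Presidential Election,'' \emph{Public Opinion Quarterly}, 74, 433--459.
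\item \textsc{DellaVigna, S. and E. Kaplan} (2007): ``The Fox News Effect: Media Bias and Voting,'' \emph{Quarterly Journal of Economics}, 122, 1187--1234.
\item \textsc{D'Haultf\oe uille, X., C. Gaillac, and A. Maurel} (2021): ``Rationalizing Rational Expectations: Characterizations and Tests,'' \emph{Quantitative Economics}, 12, 817--842.
\item \textsc{Hashimoto, N., Y. Kawakami, and J. Tian} (2026): ``Bounds and Identification of Joint Probabilities of Potential Outcomes and Observed Variables under Monotonicity Assumptions,'' arXiv:2602.18762.
\item \textsc{Hobson, D. and A. Neuberger} (2012): ``Robust Bounds for Forward Start Options,'' \emph{Mathematical Finance}, 22, 31--56.
\item \textsc{Jun, S. J. and S. Lee} (2023): ``Identifying the Effect of Persuasion,'' \emph{Journal of Political Economy}, 131, 2032--2058.
\item \textsc{Jun, S. J. and S. Lee} (2026): ``Bounding the Effect of Persuasion with Monotonicity Assumptions: Reassessing the Impact of TV Debates,'' arXiv:2503.06046, version of February 2026.
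\item \textsc{Le Pennec, C. and V. Pons} (2023): ``How Do Campaigns Shape Vote Choice? Multicountry Evidence from 62 Elections and 56 TV Debates,'' \emph{Quarterly Journal of Economics}, 138, 703--767.
\item \textsc{Manski, C. F.} (1990): ``The Use of Intentions Data to Predict Behavior: A Best-Case Analysis,'' \emph{Journal of the American Statistical Association}, 85, 934--940.
\item \textsc{Manski, C. F.} (1997): ``Monotone Treatment Response,'' \emph{Econometrica}, 65, 1311--1334.
\item \textsc{Manski, C. F. and F. Molinari} (2010): ``Rounding Probabilistic Expectations in Surveys,'' \emph{Journal of Business \& Economic Statistics}, 28, 219--231.
\item \textsc{Manski, C. F. and J. V. Pepper} (2000): ``Monotone Instrumental Variables: With an Application to the Returns to Schooling,'' \emph{Econometrica}, 68, 997--1010.
\item \textsc{Massart, P.} (1990): ``The Tight Constant in the Dvoretzky--Kiefer--Wolfowitz Inequality,'' \emph{Annals of Probability}, 18, 1269--1283.
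\item \textsc{Mertens, J.-F. and S. Zamir} (1977): ``The Maximal Variation of a Bounded Martingale,'' \emph{Israel Journal of Mathematics}, 27, 252--276.
\item \textsc{Pearl, J.} (1999): ``Probabilities of Causation: Three Counterfactual Interpretations and Their Identification,'' \emph{Synthese}, 121, 93--149.
\item \textsc{Possebom, V. and F. Riva} (2025): ``Probability of Causation with Sample Selection: A Reanalysis of the Impacts of J\'ovenes en Acci\'on on Formality,'' \emph{Journal of Business \& Economic Statistics}; arXiv:2210.01938.
\item \textsc{Shaked, M. and J. G. Shanthikumar} (2007): \emph{Stochastic Orders}, Springer.
\item \textsc{Shu, X. and A. Li} (2026): ``Unified Sharp Bounds on Probabilities of Causation,'' arXiv:2610.27398.
\item \textsc{Strassen, V.} (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.
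\item \textsc{Tschiderer, B.} (2024): ``$q$-Bass Martingales,'' arXiv:2402.05669.
\end{list}}

\end{document}
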